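\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\VB}{\mathcal{VB}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\Der}{\mathsf{D}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\kk}{\mathfrak{k}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\ob}{ob}
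\DeclareMathOperator{\tr}{tr}
\newcommand{\uHom}{\underline{\Hom}}

\begin{document}
\title[Classification of $\VB$-algebroids]{$\VB$-algebroids with singular core-anchor\\ and the classification of representations up to homotopy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify $\VB$--algebroids with no assumption on the rank of the core-anchor. The invariants are flat connections on the kernel and cokernel of the core-anchor, together with a class in $\Ext^2$ over the enveloping algebra, and we determine exactly which invariants occur. The method applies to representations up to homotopy of any length. We show that the classification known in the regular case remains valid precisely when the core-anchor has constant rank or is injective over a dense set. As an application, we obtain a characteristic class for every Lie algebroid, regular or not, and we characterize its vanishing.
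\end{abstract}
\maketitle

\section{Introduction}

Vector bundles in the category of Lie algebroids, introduced by Mackenzie \cite{mac} and now usually called $\VB$--algebroids, include the tangent and cotangent prolongations of a Lie algebroid as well as its ordinary representations. Gracia-Saz and Mehta \cite{gm} proved that a $\VB$--algebroid over $A\to M$, with side bundle $E$ and core $C$, is the same thing, up to isomorphism, as a flat $A$-superconnection on a complex $\partial: C\to E$. These superconnections are the $2$-term representations up to homotopy of Arias Abad and Crainic \cite{ac}. The map $\partial$ is called the \emph{core-anchor}.

The correspondence has since been extended in several directions. Drummond, Jotz Lean, and Ortiz \cite{djo} made it an equivalence of categories. Mehta \cite{mehta} treated complexes of any length, Jotz Lean, Mehta, and Papantonis \cite{jmp} treated Lie $n$-algebroids, and Obster \cite{obster} recently added a model based on the fat algebroid. These results translate one description into another. They do not say which complexes carry a flat superconnection, or how many they carry.

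When $\partial$ has constant rank, both questions were answered in \cite[\S6]{gm}. Such \emph{regular} $\VB$--algebroids are classified by flat connections on $K=\ker\partial$ and $\nu=\coker\partial$ and a class in $H^2(A;\Hom(\nu,K))$, all of which may be prescribed freely. There are related results for longer regular complexes \cite{ac} and for regular $\VB$--groupoids \cite{gm2}. The proofs split off the image of $\partial$, which cannot be done when the rank jumps. In particular, they apply to the adjoint representation $TA$ only if all leaves of $A$ have the same dimension. For general $\partial$, Jotz Lean \cite{jotz} found obstructions to existence in terms of Pontryagin classes, but we know of no earlier classification.

In this paper we remove the regularity hypothesis. We regard $K$ and $\nu$ as modules over $R=C^\infty(M)$, so that $\partial$ defines a class $\kappa(\partial)\in\Ext^2_R(\nu,K)$. A flat $A$-connection on a module is an action of the enveloping algebra $U$ of $A$. Our main result, Theorem \ref{thm:main}, is the following: \emph{For an arbitrary bundle map $\partial$, the $\VB$--algebroids with core-anchor $\partial$ are classified by flat $A$-connections on $K$ and $\nu$, together with a class $\omega\in\Ext^2_U(\nu,K)$ that restricts to $\kappa(\partial)$.} We deduce it from Theorem \ref{thm:lifts}, which classifies representations up to homotopy on any bounded complex of vector bundles.

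The answer can be expressed in Lie algebroid cohomology. Given the two connections, a $\VB$--algebroid exists if and only if $\kappa(\partial)$ is invariant and a class in a third cohomology group vanishes. The solutions then form an affine space over a second cohomology group. The coefficients are an explicit $2$-term complex, whose cohomology is $\Hom_R(\nu,K)$ and $\Ext^1_R(\nu,K)$. This lets us find the exact range of validity of the regular classification (Theorem \ref{thm:sharp}).

One might hope to simplify further by forgetting $\partial$ and realizing any finitely presented module with a flat connection as a cokernel. Theorem \ref{thm:coker} shows that this is possible when $A$ has rank $1$ or the module has projective dimension at most $1$. It also shows that this can fail, even locally, when both numbers equal $2$.

Finally, the invariant $\omega$ of $TA$ is a characteristic class of an arbitrary Lie algebroid. We show that it vanishes if and only if the singular foliation of $A$ is projective and the kernel of the anchor admits an infinitesimal multiplicative Ehresmann connection in the sense of Fernandes and M\u{a}rcu\c{t} \cite{fm}.

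\begin{rem}
Our homological tools have well-known origins. The comparison between $U$-modules and differential graded modules over the algebra of $A$-forms is a form of Koszul duality. It goes back to Kapranov \cite{kapranov} for the tangent bundle, and for Lie algebroids it is treated by Positselski \cite[Theorem 10.14]{pos} and Nuiten \cite{nuiten}. Proposition \ref{prop:J} and Theorem \ref{thm:lifts}(1) are a version of this duality, and Lemma \ref{lem:transfer} follows an argument of Block \cite{block}. We prove these statements in the form we need. Our contribution is the resulting classification up to isomorphism on a fixed complex, and its consequences in \S\S\ref{sec:class}--\ref{sec:ta}.
\end{rem}

\subsection*{Structure of the paper}
\begin{itemize}
\item In \S\ref{sec:background} we recall superrepresentations, allowing coefficients that are not vector bundles.
\item In \S\ref{sec:modules} we classify superrepresentations of any length in terms of complexes of $U$-modules. The technical proofs are in Appendix \ref{app}.
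\item In \S\ref{sec:class} we classify all $\VB$--algebroids and compare the result with the regular case.
\item In \S\ref{sec:examples} we exhibit phenomena that occur only in the singular case, and we study which modules are cokernels.
\item In \S\ref{sec:ta} we apply the classification to $TA$.
\end{itemize}

\section{Background: Superrepresentations}\label{sec:background}

Throughout, $A\to M$ is a Lie algebroid with anchor $\rho$, the manifold $M$ is connected, and $R=C^\infty(M)$. We use the same symbol for a vector bundle and its module of sections. Thus vector bundles are the finitely generated projective $R$-modules. Unless a point of $M$ is specified, kernels, images, and cokernels are taken in the category of $R$-modules.

\subsection{The enveloping algebra}
Let $U$ be the universal enveloping algebra of $A$. A left $U$-module is an $R$-module with a flat $A$-connection. By the Poincar\'e--Birkhoff--Witt theorem of Rinehart \cite[Theorem 3.1]{rinehart}, the filtration of $U$ by order, with $U_0=R$ and $U_k=0$ for $k<0$, satisfies $U_k/U_{k-1}\cong S^kA$. Hence every projective $U$-module is projective over $R$.

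We write $\Der(U)$ and $\Der(R)$ for the derived categories of left modules, and $\res:\Ext_U\to\Ext_R$ for restriction of scalars.

\subsection{Superrepresentations and their morphisms}
Let $(\Omega(A),d_A)$ be the algebra of $A$-forms. For a graded $R$-module $V$, we give $\Omega(A;V)=\Omega(A)\otimes_R V$ the total grading.

\begin{dfn}
A \emph{superconnection} on $V$ is a degree $1$ operator $\cD$ on $\Omega(A;V)$ such that $\cD(\alpha s)=(d_A\alpha)s+(-1)^{|\alpha|}\alpha\,\cD s$ for $\alpha\in\Omega(A)$ and $s\in\Omega(A;V)$. If $\cD^2=0$, we call $(V,\cD)$ a \emph{superrepresentation}.
\end{dfn}

For graded vector bundles, superrepresentations are the representations up to homotopy of \cite{ac}. Expanding in form degree, we write $\cD=\partial+\nabla+\cdots$. The \emph{leading term} $\partial$ makes $V$ a complex, and the connection $\nabla$ makes its cohomology $H(V)$ a graded $U$-module. The cohomology of $\cD$ itself is denoted $H(A;V)$. A complex of $U$-modules is a superrepresentation with no terms beyond $\nabla$.

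For two superrepresentations, the graded $\Omega(A)$-linear maps $\Omega(A;V)\to\Omega(A;W)$ form a complex
\[
\uHom(V,W)=\Omega(A;\Hom_R(V,W)),\qquad \delta f=\cD f-(-1)^{|f|}f\cD .
\]
In particular, $\Hom_R(V,W)$ is a superrepresentation. A \emph{morphism} is a cocycle $f$ of degree $0$, and two morphisms are \emph{homotopic} if they differ by a coboundary. The leading term $f_0:V\to W$ of a morphism is a chain map, and it induces a $U$-linear map on cohomology. Forms of positive degree are nilpotent, so $f$ is invertible if and only if $f_0$ is. We call $f$ a \emph{quasi-isomorphism} if $f_0$ is one.

\subsection{\texorpdfstring{$\VB$}{VB}--algebroids}
A \emph{$\VB$--algebroid} over $A$ is a double vector bundle $D$, with sides $A$ and $E$ and core $C$, together with a Lie algebroid structure on $D\to E$ for which the structure maps of the vector bundle $D\to A$ are Lie algebroid morphisms. All isomorphisms will cover the identity of $A$. We use the following result.

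\begin{thm}[{\cite[\S4]{gm}, \cite{djo}}]\label{thm:gm}
Every double vector bundle $D$ admits a decomposition $D\cong A\oplus E\oplus C$. Once one is chosen, $\VB$--algebroid structures on $D$ over $A$ correspond bijectively to superrepresentations
\[
\cD=\partial+\nabla^c+\nabla^s+\Omega
\]
on $C[1]\oplus E$, where $C$ is in degree $-1$. Here $\partial$ is the core-anchor, $\nabla^c$ and $\nabla^s$ are $A$-connections on $C$ and $E$, and $\Omega\in\Omega^2(A;\Hom(E,C))$. Isomorphisms of $\VB$--algebroids correspond to isomorphisms of superrepresentations, and direct sums to direct sums. Changes of decomposition correspond to isomorphisms whose leading term is the identity.
\end{thm}

A $\VB$--algebroid is \emph{of type 1} if $\partial$ is invertible. For each vector bundle $F$ there is, up to isomorphism, exactly one of these with side bundle $F$ \cite[\S6.1]{gm}. We denote it by $\TT(F)$.

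\subsection{Complexes with two cohomology modules}\label{sec:post}
Let $X$ be a complex over a ring $S$, with cohomology $K$ in degree $-n<0$, cohomology $\nu$ in degree $0$, and no other cohomology. The truncation triangle
\[
K[n]\to X\to\nu\to K[n+1]
\]
defines the Postnikov class $k(X)\in\Ext^{n+1}_S(\nu,K)$. The following standard facts come from the axioms of a triangulated category and the naturality of truncation.
\begin{enumerate}
\item[(P1)] Every element of $\Ext^{n+1}_S(\nu,K)$ is $k(X)$ for some bounded complex $X$.
\item[(P2)] Maps $\psi:K\to K'$ and $\phi:\nu\to\nu'$ are induced by a morphism $X\to X'$ in $\Der(S)$ if and only if $\psi_*k(X)=\phi^*k(X')$.
\item[(P3)] The class $k(X)$ is compatible with restriction of scalars.
\end{enumerate}

\section{Superrepresentations as complexes of modules}\label{sec:modules}

In this section we replace a superrepresentation by a complex on which $A$ acts strictly. We then show that the replacement remembers the superrepresentation up to isomorphism, provided that the underlying complex of vector bundles is known.

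\subsection{The functor \texorpdfstring{$J$}{J}}
Regard the left module $U$ as a superrepresentation in degree $0$. For a bounded superrepresentation $V$, let
\[
JV=\uHom(U,V)=\Hom_R(U,\Omega(A;V)).
\]
Right multiplication on $U$ makes $JV$ a bounded complex of left $U$-modules, with $(v\phi)(u)=\phi(uv)$. We always give $JV$ the $R$-module structure coming from this action. A morphism $g$ induces a $U$-linear chain map $Jg$ by composition. There is a natural evaluation map
\[
\ev:\Omega(A;JV)\to\Omega(A;V),\qquad \alpha\otimes\phi\mapsto\alpha\,\phi(1).
\]

\begin{prop}\label{prop:J}
Let $V$ be a bounded superrepresentation.
\begin{enumerate}
\item The map $\ev$ is a quasi-isomorphism of superrepresentations $JV\to V$.
\item For any complex $P$ of $U$-modules, composition with $\ev$ is an isomorphism of complexes $\Hom_U(P,JV)\to\uHom(P,V)$.
\item If $V$ is a complex of $U$-modules, there is a $U$-linear quasi-isomorphism $\eta:V\to JV$ with $\ev\circ\eta=1$.
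\end{enumerate}
\end{prop}

We use $\ev$ to identify $H(JV)$ with $H(V)$. We will also need three lemmas. They are proven, along with Proposition \ref{prop:J}, in Appendix \ref{app}.

\begin{lemma}\label{lem:qi}
Let $f:V\to W$ be a quasi-isomorphism of superrepresentations.
\begin{enumerate}
\item The map $H(A;V)\to H(A;W)$ is an isomorphism.
\item If $P$ is a superrepresentation that is bounded above and projective over $R$, then $\uHom(P,V)\to\uHom(P,W)$ is a quasi-isomorphism.
\item If $V$ and $W$ are both bounded above and projective over $R$, then $f$ is a homotopy equivalence.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:transfer}
Let $(\cE,\partial)$ be a bounded complex of vector bundles, let $X$ be a superrepresentation, and let $f_0:\cE\to X$ be a quasi-isomorphism of complexes of $R$-modules. Then there are a superrepresentation on $\cE$ with leading term $\partial$ and a morphism $\cE\to X$ with leading term $f_0$.
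\end{lemma}

\begin{lemma}\label{lem:ghost}
If a chain endomorphism of a bounded complex of vector bundles induces the identity on the cohomology modules, then it is homotopic to an automorphism.
\end{lemma}

\subsection{Classification in any length}
Fix a bounded complex of vector bundles $(\cE,\partial)$, and let $H$ be its cohomology, a graded $R$-module.

\begin{dfn}\label{dfn:lift}
Two superrepresentations on $\cE$ with leading term $\partial$ are \emph{equivalent} if they are related by an isomorphism inducing the identity on $H$.

A \emph{lift} of $(\cE,\partial)$ is a bounded complex $X$ of $U$-modules, together with an identification $H(X)=H$ that is induced by some isomorphism $\cE\cong X$ in $\Der(R)$. Two lifts are \emph{equivalent} if they are related by an isomorphism in $\Der(U)$ inducing the identity on $H$.
\end{dfn}

\begin{thm}\label{thm:lifts}\
\begin{enumerate}
\item For superrepresentations $\cE$ and $\cE'$ on bounded graded vector bundles, $J$ induces a bijection $H^0\uHom(\cE,\cE')\to\Hom_{\Der(U)}(J\cE,J\cE')$.
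\item For any bounded complex of vector bundles $(\cE,\partial)$, the functor $J$ induces a bijection from equivalence classes of superrepresentations with leading term $\partial$ to equivalence classes of lifts of $(\cE,\partial)$.
\end{enumerate}
\end{thm}

\begin{proof}
Choose a resolution $\pi:P\to J\cE$ by a bounded above complex of projective $U$-modules. By Proposition \ref{prop:J}(2),
\[
\Hom_{\Der(U)}(J\cE,J\cE')\cong H^0\Hom_U(P,J\cE')\cong H^0\uHom(P,\cE').
\]
Under these isomorphisms, $Jg$ goes to $\ev\circ Jg\circ\pi=g\circ\ev\circ\pi$. The morphism $\ev\circ\pi:P\to\cE$ is a homotopy equivalence, by Proposition \ref{prop:J}(1) and Lemma \ref{lem:qi}(3). This proves (1).

The map in (2) is well-defined by Proposition \ref{prop:J}(1). To see that it is surjective, let $X$ be a lift. Since $\cE$ is bounded and projective, the isomorphism $\cE\cong X$ in $\Der(R)$ is represented by a chain map $f_0$. Lemma \ref{lem:transfer} gives a superrepresentation on $\cE$ and a quasi-isomorphism $f:\cE\to X$. The maps $Jf:J\cE\to JX$ and $\eta:X\to JX$ then show that $J\cE$ is equivalent to $X$.

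Now suppose that $\cD$ and $\cD'$ give equivalent lifts. By (1), there is a morphism $g:(\cE,\cD)\to(\cE,\cD')$ that induces the identity on $H$. By Lemma \ref{lem:ghost}, there is a bundle map $h$ of degree $-1$ such that $g_0+\partial h+h\partial$ is invertible. This is the leading term of the morphism $g+\delta h$, which is therefore an equivalence.
\end{proof}

\section{Classification of \texorpdfstring{$\VB$}{VB}--algebroids}\label{sec:class}

Let $\partial:C\to E$ be any vector bundle morphism over $M$, and set
\[
K=\ker\partial,\qquad I=\im\partial,\qquad \nu=\coker\partial .
\]
These modules need not be projective, and $K$ need not be finitely generated. Let $\kappa(\partial)\in\Ext^2_R(\nu,K)$ be the Postnikov class of the complex $C\to E$. Under the isomorphism $\Ext^2_R(\nu,K)\cong\Ext^1_R(I,K)$, it is, up to sign, the class of the sequence $0\to K\to C\to I\to0$. Therefore
\begin{equation}\label{eq:kappa}
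\kappa(\partial)=0\iff I\text{ is projective}\iff K\text{ is a subbundle of }C.
\end{equation}

\subsection{The invariants}
Let $D$ be a $\VB$--algebroid with core-anchor $\partial$, and let $\cE=C[1]\oplus E$ be an associated superrepresentation. Then $K$ and $\nu$ carry flat $A$-connections $\nabla^K$ and $\nabla^\nu$, and we define
\[
\omega(D)=k(J\cE)\in\Ext^2_U(\nu,K).
\]
By Theorem \ref{thm:gm}, the \emph{triple} $(\nabla^K,\nabla^\nu,\omega(D))$ does not depend on the decomposition. As in Definition \ref{dfn:lift}, two $\VB$--algebroids with core-anchor $\partial$ are \emph{equivalent} if they are related by an isomorphism inducing the identity on $K$ and $\nu$.

\begin{thm}[Classification of $\VB$--algebroids]\label{thm:main}
Let $\partial:C\to E$ be any vector bundle morphism. Equivalence classes of $\VB$--algebroids over $A$ with core-anchor $\partial$ are in one-to-one correspondence with triples $(\nabla^K,\nabla^\nu,\omega)$, where
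\begin{itemize}
\item $\nabla^K$ is a flat $A$-connection on $K$,
\item $\nabla^\nu$ is a flat $A$-connection on $\nu$,
\item $\omega\in\Ext^2_U(\nu,K)$ satisfies $\res\omega=\kappa(\partial)$.
\end{itemize}
Two $\VB$--algebroids, with core-anchors $\partial$ and $\partial'$, are isomorphic if and only if some isomorphism of complexes $\partial\cong\partial'$ carries one triple to the other.
\end{thm}

\begin{proof}
By Theorems \ref{thm:gm} and \ref{thm:lifts}, we must classify the lifts of $C\to E$. Consider bounded complexes $X$ of $U$-modules whose cohomology is identified, over $R$, with $K$ in degree $-1$ and $\nu$ in degree $0$. Apply (P1) and (P2) over $U$. They show that, up to isomorphisms in $\Der(U)$ respecting the identifications, these complexes correspond bijectively to arbitrary triples $(\nabla^K,\nabla^\nu,k(X))$. By (P3) and (P2) over $R$, such a complex is a lift exactly when $\res k(X)=\kappa(\partial)$. This proves the first statement.

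An isomorphism of $\VB$--algebroids matches the triples through its leading term. Conversely, if an isomorphism of complexes matches the triples, we use it to transport one structure to the other complex, and we apply the first statement.
\end{proof}

\begin{rmk}
The first statement and its proof apply to any bounded complex of vector bundles with cohomology only in degrees $-n$ and $0$, with $\Ext^{n+1}$ in place of $\Ext^2$. When there are more cohomology modules, the lifts in Theorem \ref{thm:lifts} are described by a Postnikov tower instead of a single class.
\end{rmk}

If $\partial$ is injective over a dense subset of $M$, then $K=0$, and we obtain the following.

\begin{cor}\label{cor:inj}
If $\partial$ is injective over a dense set, then equivalence classes of $\VB$--algebroids with core-anchor $\partial$ correspond bijectively to flat $A$-connections on $\nu$.
\end{cor}

When $\partial$ is surjective over a dense set, the corollary applies to the dual $\VB$--algebroid of \cite[\S3.4]{gm}. A generic bundle map is of one of these two kinds, so for generic $\partial$ a single flat connection is a complete invariant.

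\subsection{Summands of type 1}
A regular $\VB$--algebroid is the sum of one with zero core-anchor and one of type 1 \cite[\S6.3]{gm}. The next result shows what remains of this in general. For $\VB$--groupoids, a stable isomorphism theorem similar to (2) is due to del Hoyo and Ortiz \cite{dho}.

\begin{cor}\label{cor:stable}\
\begin{enumerate}
\item If the core-anchor of $D$ is $\partial'\oplus1_F$, then $D$ is equivalent to $D'\oplus_A\TT(F)$ for a $\VB$--algebroid $D'$ with core-anchor $\partial'$, which is unique up to equivalence.
\item Let $D$ and $D'$ be $\VB$--algebroids with cores $C$ and $C'$. There are $U$-module isomorphisms $K\cong K'$ and $\nu\cong\nu'$ carrying $\omega(D)$ to $\omega(D')$ if and only if $D\oplus_A\TT(C')\cong D'\oplus_A\TT(C)$.
\end{enumerate}
\end{cor}

\begin{proof}
Adding $1_F$ changes neither $K$, $\nu$, nor $\kappa$, and adding $\TT(F)$ does not change the triple. This gives (1) and the ``if'' part of (2).

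For the converse, (P2) shows that the given isomorphisms are induced by a chain map $f:(C\to E)\to(C'\to E')$. Together with $(1,\partial')$, it defines a surjective quasi-isomorphism
\[
(C\to E)\oplus(C'\xrightarrow{1}C')\longrightarrow(C'\to E').
\]
The kernel $N$ is an acyclic complex of vector bundles with $N^{-1}\cong C$. Any retraction onto $N^0$ extends to a chain retraction onto $N$, because $N^{-1}\to N^0$ is invertible. Hence $\partial\oplus1_{C'}\cong\partial'\oplus1_C$, by an isomorphism that induces the given maps on cohomology. Theorem \ref{thm:main} now applies.
\end{proof}

\subsection{The classification in terms of Lie algebroid cohomology}\label{sec:cohom}
Fix flat connections $\nabla^K$ and $\nabla^\nu$. We now describe the classes $\omega$ with $\res\omega=\kappa(\partial)$.

Since $E$ is projective, $\nabla^\nu$ lifts to an $A$-connection $\nabla^s$ on $E$. It preserves $I$, and its curvature takes values in $I$. Let $\iota:I\to E$ be the inclusion, and define $\bar\Omega\in\Omega^2(A;\Hom_R(E,I))$ by $\iota\bar\Omega=-(\nabla^s)^2$. The operator $\iota+\nabla^s+\bar\Omega$ on $\bar\cE=I[1]\oplus E$ squares to zero, as one checks after composing with the injection $\iota$. The projection $\bar\cE\to\nu$ is then a quasi-isomorphism of superrepresentations. We define
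\[
\cH=\Hom_R(\bar\cE,K)=\bigl(\Hom_R(E,K)\longrightarrow\Hom_R(I,K)\bigr).
\]
This is a superrepresentation in degrees $0$ and $1$, with cohomology $\Hom_R(\nu,K)$ and $\Ext^1_R(\nu,K)$.

\begin{prop}\label{prop:seq}
Write $\Ext^q=\Ext^q_R(\nu,K)$. These are $U$-modules, and there are exact sequences
\[
0\to H^2(A;\cH)\to\Ext^2_U(\nu,K)\xrightarrow{\res}H^0(A;\Ext^2)\xrightarrow{\ob}H^3(A;\cH)
\]
and
\[
\cdots\to H^{n-2}(A;\Ext^1)\to H^n(A;\Ext^0)\to H^n(A;\cH)\to H^{n-1}(A;\Ext^1)\to\cdots.
\]
\end{prop}

\begin{proof}
Let $P\to\nu$ be a projective resolution over $U$, and hence also over $R$. Then $W=\Hom_R(P,K)$ is a complex of $U$-modules with cohomology $\Ext^q$. By parts (2) and (3) of Proposition \ref{prop:J}, the inclusion $\Hom_U(P,K)\to\uHom(P,K)$ is a quasi-isomorphism. Thus $\Ext^n_U(\nu,K)=H^n(A;W)$, and $\res$ takes a cocycle to its leading term.

Let $W'\subseteq W$ be the subcomplex consisting of $W^0$ and the cocycles in $W^1$. The quotient $W/W'$ is quasi-isomorphic to a complex that starts in degree $2$, where its cohomology is $\Ext^2$. By Lemma \ref{lem:qi}(1),
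\[
H^1(A;W/W')=0,\qquad H^2(A;W/W')=H^0(A;\Ext^2).
\]
The long exact sequence of $W'\subseteq W$ gives the first sequence, with $W'$ in place of $\cH$. Similarly, $\Ext^0$ is a subcomplex of $W'$ with quotient quasi-isomorphic to $\Ext^1[-1]$, which gives the second.

It remains to compare $W'$ with $\cH$. By Lemma \ref{lem:qi}(2), the augmentation $P\to\nu$ lifts to a morphism $g:P\to\bar\cE$. Composition with $g$ is a morphism $\cH\to W$. Since $\cH$ lies in degrees $0$ and $1$, this morphism takes values in $W'$. Its leading term induces the standard identifications of the kernel and cokernel of $\Hom_R(E,K)\to\Hom_R(I,K)$ with $\Ext^0$ and $\Ext^1$. So $\cH\to W'$ is a quasi-isomorphism, and Lemma \ref{lem:qi}(1) completes the proof.
\end{proof}

Combining this with Theorem \ref{thm:main}, we obtain:

\begin{cor}\label{cor:ob}
A pair of flat connections $(\nabla^K,\nabla^\nu)$ comes from a $\VB$--algebroid with core-anchor $\partial$ if and only if $\kappa(\partial)$ is $A$-invariant and $\ob\kappa(\partial)\in H^3(A;\cH)$ vanishes. In that case, the equivalence classes of such $\VB$--algebroids form an affine space modelled on $H^2(A;\cH)$.
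\end{cor}

\subsection{The role of regularity}
If $\partial$ has constant rank, then $\nu$ is projective. The condition on $\res\omega$ is then empty, and $\Ext^2_U(\nu,K)=H^2(A;\Hom(\nu,K))$. For zero core-anchor, the superrepresentation is a shift of the cone of $\Omega:\nu\to K[2]$, so $\omega(D)=[\Omega]$ up to a universal sign. Thus Theorem \ref{thm:main} contains the classification of \cite[\S6]{gm}. We can now say exactly how far that form of the classification extends.

\begin{thm}\label{thm:sharp}
For a vector bundle morphism $\partial:C\to E$, the following are equivalent.
\begin{enumerate}
\item The map $\partial$ has constant rank, or it is injective over a dense set.
\item For every Lie algebroid $A$ over $M$ and every pair of flat $A$-connections on $K$ and $\nu$, the equivalence classes of $\VB$--algebroids with core-anchor $\partial$ inducing this pair are in bijection with $H^2(A;\Hom_R(\nu,K))$.
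\end{enumerate}
\end{thm}

\begin{proof}
If (1) holds, then $\nu$ is projective or $K=0$. In both cases $\Ext^q_R(\nu,K)=0$ for $q>0$, and (2) follows from Proposition \ref{prop:seq} and Theorem \ref{thm:main}.

Assume (2), and take $A=M\times\RR$ with zero anchor and bracket. A connection is then an endomorphism, and $H^2(A;\Hom_R(\nu,K))=0$. So each pair of endomorphisms of $K$ and $\nu$ comes from exactly one equivalence class.

First take $\nabla^K=1$ and $\nabla^\nu=0$. The resulting $\VB$--algebroid gives a chain endomorphism of $C\to E$ inducing $1$ on $K$ and $0$ on $\nu$. By (P2), $\kappa(\partial)=0$. By \eqref{eq:kappa}, we may write $C=K\oplus C'$ as vector bundles, with $C'\cong I$.

Next take both connections to be zero, and take $\nabla^s=0$. Then $H^2(A;\cH)$ is the cokernel of
\[
\partial^*:\Hom(E,K)\to\Hom(C',K),
\]
and it vanishes by Corollary \ref{cor:ob}. If the bundle $K$ has positive rank, this forces $\partial|_{C'}$ to be injective on every fibre, so $\partial$ has constant rank. If $K=0$, then $\partial$ is injective on the dense open set where its rank is locally constant. Indeed, a local section of the kernel there could be cut off to give a nonzero element of $K$.
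\end{proof}

\section{Singular phenomena}\label{sec:examples}

\subsection{Three examples}
In these examples, $A$ is a trivial bundle with zero anchor and commuting frame $a_i$. A $\VB$--algebroid is then given by endomorphisms $c_i=\nabla^c_{a_i}$ and $s_i=\nabla^s_{a_i}$, and by maps $\Omega_{ij}=-\Omega_{ji}:E\to C$, such that
\begin{equation}\label{eq:abelian}
\begin{gathered}
\partial c_i=s_i\partial,\qquad [c_i,c_j]=-\Omega_{ij}\partial,\qquad [s_i,s_j]=-\partial\Omega_{ij},\\
\textstyle\sum_{\mathrm{cycl}}(c_i\Omega_{jk}-\Omega_{jk}s_i)=0 .
\end{gathered}
\end{equation}
We write $f_i$ and $e_i$ for frames of $C$ and $E$. Over $\RR^2$, we write $\mm=(x,y)$ for the ideal of the origin.

\begin{ex}[Invariants not seen on the strata]
Let $M=\RR$, and let $A$, $C$, and $E$ have ranks $1$, $2$, and $1$. For $1\le j\le n$, define $D_j$ by
\[
\partial f_1=x^ne_1,\quad\partial f_2=0,\qquad c_1f_1=x^jf_2,\quad c_1f_2=0,\qquad s_1=0.
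\]
All the $D_j$ induce the zero connections on $K$ and $\nu$. They agree at the origin, and they are isomorphic on its complement by the regular classification. However, if $\xi$ is dual to $a_1$, then the cohomology of the superrepresentation in degree $0$ is the $R$-module
\[
(Re_1\oplus R\,\xi f_2)/R(x^ne_1+x^j\xi f_2)\cong R\oplus R/(x^j).
\]
So the $D_j$ are pairwise nonisomorphic, although $H^2(A;\Hom_R(\nu,K))=0$. The difference lies in $H^1(A;\Ext^1_R(\nu,K))\cong R/(x^n)$.
\end{ex}

\begin{ex}[A nonzero obstruction in degree $3$]
Let $M=\RR^2$, and let $A$, $C$, and $E$ have ranks $3$, $2$, and $2$. Set $\partial f_1=xe_1$ and $\partial f_2=ye_1$. Then $K$ is free on $v=xf_2-yf_1$, and $\nu=(R/\mm)e_1\oplus Re_2$. The Koszul resolution of $R/\mm$ shows that $\Ext^1_R(\nu,K)=0$.

Let $a_1,a_2,a_3$ act on $K$ by $x,y,0$ and on $\nu$ by $0,0,N$, where $Ne_2=e_1$ and $Ne_1=0$. These actions are induced by the chain endomorphisms
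\[
(v\otimes f_2^*,\,0),\qquad(-v\otimes f_1^*,\,0),\qquad(0,\,N).
\]
Hence $\kappa(\partial)$ is invariant, by (P2).

Suppose that a $\VB$--algebroid induces these connections. A change of decomposition adds an arbitrary element of $\partial\Hom(E,C)$ to each $s_i$, so we may assume that $s_1=s_2=0$ and $s_3=N$. By \eqref{eq:abelian}, all $c_i$ and $\Omega_{ij}$ then take values in $K$. Write $c_i=v\otimes\lambda_i$. The conditions $\lambda_1(v)=x$ and $\lambda_2(v)=y$ give $\lambda_1=f_2^*$ and $\lambda_2=-f_1^*$ at the origin. Now evaluate
\[
-\Omega_{12}\partial=[c_1,c_2]=v\otimes(x\lambda_2-y\lambda_1)
\]
on $f_1$ and compare linear terms. We find that $\Omega_{12}e_1=gv$ with $g(0)=1$. On the other hand, the last equation of \eqref{eq:abelian}, evaluated on $e_2$, gives
\[
\Omega_{12}e_1=x\,\Omega_{23}e_2+y\,\Omega_{31}e_2\in\mm v.
\]
This is a contradiction. Therefore $\ob\kappa(\partial)\in H^3(A;\Hom_R(\nu,K))$ is nonzero.
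\end{ex}

\begin{ex}[Failure of cancellation]
Let $M=\RR$, let $A$ have rank $1$, and let $\partial$ be multiplication by $x(x-1)$ on $C=E=R^2$. Let $\mathsf j$ be the rotation of $\RR^2$ by a right angle. Define $D$ by $c_1=s_1=\mathsf j$, and define $D'$ by $c_1=s_1=(1-2x)\mathsf j$.

Here $K=0$, and $\nu$ is the sum of the fibres at $0$ and $1$. The two $U$-module structures on $\nu$ are isomorphic, since $\mathsf j$ is conjugate to $-\mathsf j$. By Corollary \ref{cor:stable}, $D\oplus_A\TT(C)\cong D'\oplus_A\TT(C)$. An isomorphism $D\cong D'$, however, would give an automorphism $g$ of $E$ such that $g(0)$ commutes with $\mathsf j$ and $g(1)$ anticommutes with it. Then $\det g$ would change sign. So the isomorphism of complexes in the last statement of Theorem \ref{thm:main} cannot be replaced by abstract isomorphisms of the kernels and cokernels.
\end{ex}

\subsection{Which modules are cokernels}
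The cokernel of a $\VB$--algebroid is a $U$-module that is finitely presented over $R$. We now consider the converse.

\begin{thm}\label{thm:coker}\
\begin{enumerate}
\item Let $\nu$ be a $U$-module that is finitely presented over $R$. If $A$ has rank at most $1$, or if $\nu$ has a resolution $0\to C\to E\to\nu\to0$ by vector bundles, then $\nu$ is the cokernel of a $\VB$--algebroid.
\item There are a Lie algebroid of rank $2$ over $\RR^2$ and a $U$-module $\nu$, with a $3$-term resolution by vector bundles, such that $\nu$ is not the cokernel of a $\VB$--algebroid over any neighborhood of the origin.
\end{enumerate}
\end{thm}

\begin{proof}
The second case of (1) is Corollary \ref{cor:inj}. In the first case, choose any presentation $\partial:C\to E$. By projectivity, the connection on $\nu$ lifts to $E$, and its restriction to $I$ lifts to $C$. Since $\Omega^2(A)=0$, this gives a superrepresentation.

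For (2), let $A$ have zero anchor and a frame $a,b$ with
\[
[a,b]=(x^2+y^2)\,b.
\]
Let $\nu=R/\mm$, with $a$ acting by $0$ and $b$ acting by $1$. This connection is flat because $x^2+y^2\in\mm$, and the Koszul complex is a $3$-term resolution of $\nu$.

Suppose that $\nu$ is the cokernel of a $\VB$--algebroid near the origin. Then $\beta=(\nabla^c_b,\nabla^s_b)$ is an endomorphism of the complex of vector bundles $C\to E$. Choose a circle in $\mathbb C$, centered at $1$ and of radius less than $1$, that avoids the spectrum of $\beta$ at the origin. On a smaller neighborhood, the integral
\[
\Pi=\frac1{2\pi i}\oint(z-\beta)^{-1}dz
\]
over this circle is a smooth, real, idempotent chain map. Let $\partial':\Pi C\to\Pi E$ be the corresponding summand. Since $\beta$ acts as the identity on $\nu=\coker\partial_0$, so does $\Pi$. Hence $\coker\partial'\cong R/\mm$.

At a point $p\ne0$, the spaces $\ker\partial_p$ and $\coker\partial_p$ are finite-dimensional representations of the Lie algebra $A_p$, in which $[a,b]=\lambda b$ with $\lambda\ne0$. On such a representation,
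\[
\tr(b^m)=\lambda^{-1}\tr([a,b]\,b^{m-1})=0\qquad(m\ge1),
\]
so $b$ is nilpotent and $\Pi$ acts as zero. Therefore $\partial'_p$ is invertible, and $\Pi C$ and $\Pi E$ have the same rank.

Near the origin, $R/\mm$ is thus presented by a square matrix $\partial'$. The zeroth Fitting ideal of a module does not depend on the presentation \cite[\S20.2]{eisenbud}, so $\mm=(\det\partial')$. This is impossible, since $\dim\mm/\mm^2=2$.
\end{proof}

By Theorem \ref{thm:lifts}, the Koszul resolution of this module does carry a superrepresentation inducing the given connection. So three terms suffice where two do not. For a given presentation, Corollary \ref{cor:ob} decides whether a $\VB$--algebroid exists. We do not have a criterion that refers to $\nu$ alone.

\section{Example: \texorpdfstring{$TA$}{TA}}\label{sec:ta}

The tangent prolongation $TA$ has side bundle $TM$, core $A$, and core-anchor $-\rho$. Its image $\mathcal F=\rho(\Gamma(A))$ is the singular foliation of $A$. The modules $K=\ker\rho$ and $\nu=\mathfrak X(M)/\mathcal F$ carry the connections $[X,\cdot\,]$ and $[\rho(X),\cdot\,]$. We obtain, for every Lie algebroid, a characteristic class
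\[
\omega_A=\omega(TA)\in\Ext^2_U(\nu,K).
\]
For regular $A$, it agrees up to sign with the class of \cite[\S7]{gm}.

If $K$ is the module of sections of a subbundle $\kk\subseteq A$, then $\kk$ is a bundle of ideals, and the vertical vectors $A\times_M\kk$ form a $\VB$--subalgebroid of $TA$. Following Fernandes and M\u{a}rcu\c{t} \cite[\S5]{fm}, an \emph{IM Ehresmann connection} for $\kk$ is a $\VB$--subalgebroid of $TA$, with side bundle $TM$, that is complementary to $A\times_M\kk$. For a given bundle of ideals, Grad \cite{grad} has constructed an obstruction to the existence of such a connection. The class $\omega_A$ is defined without assuming that $K$ is a bundle.

\begin{thm}
Let $A$ be any Lie algebroid.
\begin{enumerate}
\item The class $\res\omega_A$ vanishes if and only if $\mathcal F$ is a projective module. In that case, $K$ is a bundle of ideals $\kk$.
\item The class $\omega_A$ vanishes if and only if $\mathcal F$ is projective and $\kk$ admits an IM Ehresmann connection.
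\end{enumerate}
\end{thm}

\begin{proof}
Part (1) is \eqref{eq:kappa}. For (2), we may therefore assume that $A=\kk\oplus C'$ as vector bundles. Let $D_\kk=A\times_M\kk$. It has core $\kk$ and zero side bundle, and its superrepresentation is $K[1]$.

Let $D'$ be any $\VB$--algebroid whose core-anchor is injective on sections and whose cokernel is the $U$-module $\nu$. The complex of $U$-modules associated to $D_\kk\oplus_AD'$ is isomorphic in $\Der(U)$ to $K[1]\oplus\nu$. Hence $\omega(D_\kk\oplus_AD')=0$.

An IM Ehresmann connection is such a $D'$, and it gives $TA\cong D_\kk\oplus_AD'$. So its existence implies that $\omega_A=0$.

Conversely, suppose that $\omega_A=0$. By Corollary \ref{cor:inj}, there is such a $D'$ with core-anchor $-\rho|_{C'}$. Then $D_\kk\oplus_AD'$ and $TA$ have the same core-anchor and the same triple, so they are equivalent by Theorem \ref{thm:main}. An equivalence is the identity on $\kk$, so it maps $D_\kk$ onto $A\times_M\kk$. The image of $D'$ is an IM Ehresmann connection.
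\end{proof}

\begin{ex}
Let $A=\mathfrak{so}(3)\ltimes\RR^3$. Away from the origin, $A$ is the product of a transitive Lie algebroid over $S^2$ with the zero Lie algebroid over $(0,\infty)$, and the class of \cite{gm} vanishes. On the other hand, $K$ is generated by the radial section, which vanishes at the origin. So $K$ is not a subbundle, and $\omega_A\ne0$.
\end{ex}

\appendix
\section{Proofs from \S\ref{sec:modules}}\label{app}

We write the identity of $A$ as a finite sum $\sum_i\xi^i\otimes a_i$, with $\xi^i\in\Gamma(A^*)$ and $a_i\in\Gamma(A)$. The connection on a $U$-module is then $\nabla s=\sum_i\xi^i\otimes a_is$.

\begin{proof}[Proof of Proposition \ref{prop:J}]
The differential of $JV$ is given by
\begin{equation}\label{eq:delta}
(\delta\phi)(u)=\cD(\phi(u))-\sum_i\xi^i\,\phi(a_iu).
\end{equation}
The superconnection of $JV$ sends $\phi$ to $\delta\phi+\sum_i\xi^i\otimes a_i\phi$. Since $(a_i\phi)(1)=\phi(a_i)$, the map $\ev$ sends this element to $\cD(\phi(1))$. By the Leibniz rule, $\ev$ is a morphism.

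Write $\phi_p$ for the component of $\phi$ with values in $\Omega^p(A)\otimes V$. The leading term of $\ev$ is the surjection $\phi\mapsto\phi_0(1)$. Define
\[
F^m=\{\phi\in JV:\ \phi_p(U_{m-p-1})=0\text{ for all }p\}.
\]
By \eqref{eq:delta}, these are subcomplexes. We have $F^0=JV$, and $F^1$ is the kernel of the leading term of $\ev$. The Poincar\'e--Birkhoff--Witt theorem gives
\[
F^m/F^{m+1}\cong\Bigl(\bigoplus_{p+k=m}\wedge^pA^*\otimes(S^kA)^*\Bigr)\otimes_RV .
\]
Only $\partial$ and the last term of \eqref{eq:delta} contribute to the differential of this quotient. The latter acts on the first factor as minus the fibrewise de Rham differential on polynomial forms of weight $m$. For $m>0$, the Euler vector field gives an $R$-linear contraction of that factor, so $F^m/F^{m+1}$ is acyclic.

It follows that a cocycle in $F^m$, with $m\ge1$, is the coboundary of an element of $F^m$ up to a cocycle in $F^{m+1}$. Iterating gives a series of primitives, which is a finite sum on each $U_k$. Hence $F^1$ is acyclic, and (1) is proven.

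For (2), note that $JV$ is the $U$-module coinduced from the $R$-module $\Omega(A;V)$. Evaluation at $1$ is therefore a bijection
\[
\Hom_U(P,JV)\to\Hom_R(P,\Omega(A;V))=\uHom(P,V).
\]
It is a chain map because $\Hom_U(P,JV)$ is a subcomplex of $\uHom(P,JV)$ and $\ev$ is a morphism. For (3), take $P=V$, and let $\eta$ correspond to the identity. It is a quasi-isomorphism by (1).
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:qi}]
The filtration of $\Omega(A;V)$ by form degree is finite. Its quotients are the complexes $\Omega^p(A)\otimes_R(V,\partial)$, and $\Omega^p(A)$ is flat. This gives (1).

A bounded above complex of projectives $P$ has the property that $\Hom_R(P,\cdot\,)$ preserves quasi-isomorphisms. So (2) follows from (1), applied to $\Hom_R(P,V)\to\Hom_R(P,W)$.

For (3), part (2) with $P=W$ gives a morphism $g$ with $fg\simeq1$. Then $fgf\simeq f$, and part (2) with $P=V$ gives $gf\simeq1$.
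\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:transfer}]
Choose any superconnection $\cD$ on $\cE$ with leading term $\partial$, and start with $f=f_0$. The operators
\[
F=\cD^2,\qquad G=\cD_Xf-f\cD
\]
are $\Omega(A)$-linear and have no component of form degree $0$. They satisfy
\begin{equation}\label{eq:bianchi}
\cD F-F\cD=0,\qquad\cD_XG+G\cD=-fF .
\end{equation}

Suppose that $F$ and $G$ have no components of form degree less than $p$, where $p\ge1$. Let $\delta_0$ denote the graded commutator with the leading terms of $\cD$ and $\cD_X$. In form degree $p$, equations \eqref{eq:bianchi} read
\[
\delta_0F_p=0,\qquad\delta_0G_p=-f_0F_p .
\]
These say that $(F_p,G_p)$ is a cocycle in the cone of the map
\[
f_0\circ:\ \Omega^p(A)\otimes\Hom_R(\cE,\cE)\to\Omega^p(A)\otimes\Hom_R(\cE,X).
\]
This map is a quasi-isomorphism, so its cone is acyclic. Hence there are $\theta$ and $\sigma$, of form degree $p$ and of total degrees $1$ and $0$, such that
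\[
F_p+\delta_0\theta=0,\qquad G_p+\delta_0\sigma-f_0\theta=0 .
\]
Replace $\cD$ by $\cD+\theta$ and $f$ by $f+\sigma$. The left-hand sides above are the new $F_p$ and $G_p$, and the components of lower form degree are unchanged. Once $p$ exceeds the rank of $A$, we have $F=0$ and $G=0$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:ghost}]
Write the endomorphism as $1+g$, so that $g$ is zero on cohomology. Suppose that the complex $\cE$ occupies $n$ consecutive degrees. We first show that $g^n$ is null-homotopic. This is the usual ghost lemma (see \cite{christensen}).

Let $u$ be a chain endomorphism that vanishes in degrees greater than $j$. Then $u(\cE^j)\subseteq\ker\partial$, so $gu(\cE^j)\subseteq\im\partial$. By projectivity, $gu=\partial h$ on $\cE^j$ for some $h:\cE^j\to\cE^{j-1}$. Extend $h$ by zero. Then $gu-\partial h-h\partial$ vanishes in degrees greater than $j-1$. Starting from $u=1$ and repeating this $n$ times, we get $g^n\simeq0$.

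Now let $\ell(z)=\sum_{k=1}^{n-1}(-1)^{k-1}z^k/k$. Then $e^{\ell(z)}=1+z+z^nq(z)$, where $q$ is an entire function with real Taylor coefficients. Applying these functions to $g$ fibrewise gives smooth chain maps, and
\[
e^{\ell(g)}=1+g+g^nq(g)\simeq1+g .
\]
The left-hand side is an automorphism.
\end{proof}

\end{document}
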